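\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand\ep{\varepsilon}
\newcommand\cA{\mathcal{A}}
\newcommand\bA{\mathbb{A}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bR{\mathbb{R}}

\begin{document}

\title[Growth speed for random Gibbs measures]{A short proof of the
growth speed theorem for random Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barral and Seuret bounded the generation from which the $j$-th copy of
a quasi-Bernoulli independent random measure displays its multifractal
behavior. We give a short and self-contained proof of their theorem.
The fluctuations of the free energy are estimated by a halving
argument, and neighboring cylinders are compared through their common
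ancestor. The proof also lowers the bound from
$\exp\sqrt{\gamma\log j}$ to $O((\log j)^2)$, allows a finer precision
on the exponents, and applies to all real values of the parameter $q$.
\end{abstract}

\keywords{Random Gibbs measures; Multifractal formalism; Growth speed;
Concentration; Large deviations}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The multifractal formalism describes how a measure distributes its
mass in the limit of small scales. It does not say how many
generations must be observed before this description becomes accurate.
For a statistically self-similar measure $\mu$ the question comes back
at every generation $j$, because the finer scales are then governed by
a new random copy $\mu^{(j)}$ of $\mu$, and some of these copies stay
atypical for a long time. Barral and Seuret \cite{BS} measured this
delay by the \emph{growth speed in singularity sets}, and bounded it
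for a class of random Gibbs measures. This note gives a short proof of
their result.

Their bound, and in particular the fact that it is $o(j)$, enters the
computation of the dimension of conditioned limsup sets \cite{UBI},
and through it the analysis of L\'evy processes in multifractal time
\cite{LEVY}. Mandelbrot cascades are studied in the companion paper
\cite{REN}. For random weak Gibbs measures, Yuan \cite{YUAN} reworks
the theorem on limsup sets rather than extending the estimates of
\cite{BS}. We know of no proof of these estimates other than the
original one.

Let $b\ge2$, $\cA=\{0,\dots,b-1\}$ and $\bA=\cA^{\mathbb{N}^*}$. We
write $t|n$ for the first $n$ letters of $t\in\bA$, and $\nu(w)$ for
the mass that a measure $\nu$ gives to the cylinder $[w]$ of a finite
word $w$. For a fully supported probability measure $\nu$ and
$q\in\bR$, set
$$
Z_{\nu,n}(q)=\sum_{w\in\cA^n}\nu(w)^q,\qquad
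\tau_{\nu,n}(q)=-\frac1n\log_b Z_{\nu,n}(q),\qquad
\tau_\nu(q)=\liminf_{n\to\infty}\tau_{\nu,n}(q).
$$

\subsection{The model}
Following \cite{BS}, a random probability measure $\mu=\mu^{(0)}$ on
$\bA$ is called \emph{quasi-Bernoulli independent} when there are
constants $C\ge1$, $c>0$ and random measures $\mu_j$, $\mu^{(j)}$
($j\ge1$) with the following properties.

\smallskip\noindent
{\bf (P1)} Almost surely, for all $v\in\cA^j$ and all nonempty words $w$,
$$
C^{-1}\mu_j(v)\mu^{(j)}(w)\le\mu(vw)\le C\mu_j(v)\mu^{(j)}(w).
$$

\noindent
{\bf (P2)} Almost surely, $\mu(r)\ge c$ for every letter $r$.

\smallskip\noindent
{\bf (P3)} The families $(\mu^{(j)}(w))_w$ and $(\mu(w))_w$ have the
same law.

\smallskip\noindent
{\bf (P4)} The families $(\mu_j(v))_{v\in\cA^j}$ and $(\mu^{(j)}(w))_w$
are independent.

\subsection{The growth speed of the copies}
Each copy $\mu^{(j)}$ comes with auxiliary measures $\mu^{(j)}_q$.
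Given a precision $(\ep_n)$, the growth speed is the first $p$ such
that, for points $t$ carrying at least half of the mass of
$\mu_q^{(j)}$ and for all $n\ge p$, the cylinder $[t|n]$ and its
neighbors have $\mu^{(j)}$-mass between $b^{-n(\tau_\mu'(q)+\ep_n)}$
and $b^{-n(\tau_\mu'(q)-\ep_n)}$. Here is a special case of
Theorem~\ref{th2}.

\medskip\noindent
{\bf Theorem A.} {\em Let $\tau_\mu$ be of class $C^2$ and let
$\ep_n\ge n^{-1/8}$. Almost surely, the growth speed of $\mu^{(j)}$ is
$O((\log j)^2)$ as $j\to\infty$, locally uniformly in $q\in\bR$.}

\medskip
The main theorem of \cite{BS} gives the bound
$\exp\sqrt{\gamma\log j}$, $\gamma>1$, for
$\ep_n\ge n^{-1/8}(\log n)^{1/2+\eta}$ and for $q$ in a compact part
of $J=\{q:q\tau_\mu'(q)>\tau_\mu(q)\}$. We also recover the two other
theorems of that paper (Remark~\ref{compare}).

\subsection{The method and its sources}
We keep the outline of \cite{BS}: a rate of convergence for
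$\tau_{\mu,n}$, then Markov's inequality with a Taylor expansion, then
the Borel--Cantelli lemma. The counting argument for Theorem~\ref{th3}
is also theirs. Three changes shorten the proof.

$\bullet$ \emph{Neighbors.} In \cite{BS} the Markov inequality is
applied to a sum over pairs of neighboring words. This requires a
decomposition of these pairs and a separate limit theorem for the words
$0\cdots0$ and $(b-1)\cdots(b-1)$, which is where $q\in J$ is needed.
We apply it to $[t|n]$ alone. Unless $t|n$ ends in one of a bounded
number of ways, its neighbors share an ancestor with it a few
generations back, and so have nearly the same mass. That typical points
stay away from the ends of their cylinders is a familiar tool for
comparing cylinders with balls; see for instance \cite{JR}.

$\bullet$ \emph{Fluctuations.} Cutting $n$ in two halves gives a
one-line recursion for the sub-Gaussian norm of $\log Z_{\mu,n}(q)$.
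This replaces both the subadditive ergodic theorem and the block
decomposition used in \cite{BS}. Doubling arguments of this kind are
classical for variances of nearly additive or mixing sequences; see
\cite{HAM,IBR}.

$\bullet$ \emph{Auxiliary measures.} The usual argument for
quasi-Bernoulli measures \cite{BMP} (see \cite{FAN,BCM} for random
versions) applies to each realization and gives deterministic
constants. Randomness then enters through a single number per
generation, and the copies need no separate estimates.

\smallskip
Section~\ref{secdef} contains the definitions and two elementary
lemmas. Section~\ref{secmain} states the theorems and the two
propositions on which they rest. The propositions are proved in
Section~\ref{secprop} and the theorems in Section~\ref{secth}. No
result of \cite{BS} is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions, regular measures}\label{secdef}

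\subsection{Singularity sets and growth speed}
Fix an integer $N\ge0$ and a positive sequence $(\ep_n)_{n\ge1}$. For
$w\in\cA^n$ let $i(w)=\sum_{k=1}^nw_kb^{n-k}$. Two words $v,w\in\cA^n$
are \emph{neighbors} if $|i(v)-i(w)|\le N$; a word is its own neighbor.
For a measure $\nu$, $\alpha\in\bR$ and $\ep>0$, put
$$
G^\nu_n(\alpha,\ep)=\big\{t\in\bA:\ |\log_b\nu(w)+n\alpha|\le n\ep
\text{ for every neighbor $w$ of }t|n\big\},
$$
$$
E^\nu_{\alpha,p}=\bigcap_{n\ge p}G^\nu_n(\alpha,\ep_n),\qquad
E^\nu_\alpha=\bigcup_{p\ge1}E^\nu_{\alpha,p}.
$$
The growth speed with respect to a probability measure $\lambda$, and
the number of cylinders of exponent $\alpha$, are
\begin{align*}
GS(\lambda,\nu,\alpha)&=\inf\{p\ge1:\ \lambda(E^\nu_{\alpha,p})\ge1/2\},\\
\mathcal N_n(\nu,\alpha)&=\#\{w\in\cA^n:\ |\log_b\nu(w)+n\alpha|\le n\ep_n\}.
\end{align*}
These are the objects of \cite{BS}, with $N$ and $(\ep_n)$ dropped from
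the notation.

\subsection{Regular measures and their auxiliary measures}
Let $D=C^4/c$. Call a probability measure $\nu$ \emph{regular} if, for
all letters $r$ and all words $u,v,w$ (possibly empty) with $u$ and $v$
of equal length,
\begin{equation}\label{reg}
\nu(vr)\ge\frac{\nu(v)}{D}\qquad\text{and}\qquad
\nu(uw)\,\nu(v)\le D\,\nu(vw)\,\nu(u).
\end{equation}
The first condition implies $D\ge b$, and $D^{-n}\le\nu(w)\le1$ for
$w\in\cA^n$.

\begin{lemma}\label{lemreg}
Almost surely, all the measures $\mu^{(j)}$, $j\ge0$, are regular.
\end{lemma}

\begin{proof}
By {\bf (P3)} it is enough to treat $\mu$. Summing {\bf (P1)} over
$w\in\cA$ gives
\begin{equation}\label{muj}
C^{-1}\mu_j(v)\le\mu(v)\le C\mu_j(v)\qquad(v\in\cA^j).
\end{equation}
So $\mu(vw)$ lies within a factor $C^2$ of $\mu(v)\mu^{(j)}(w)$. Both
conditions follow, since $\mu^{(j)}(r)\ge c$ by {\bf (P2)} and
{\bf (P3)}.
\end{proof}

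For $\nu$ regular and $q\in\bR$, consider the probability measure which
spreads the mass $\nu(w)^q/Z_{\nu,m}(q)$ uniformly on $[w]$, for each
$w\in\cA^m$. An \emph{auxiliary measure} $\nu_q$ is any weak limit
point of these measures as $m\to\infty$. This is the construction of
\cite{BS}, normalized to have total mass exactly one. All our
statements hold simultaneously for all choices of limit points.

\begin{lemma}\label{lemaux}
Let $\nu$ be regular, $|q|\le Q$, $B=D^Q$ and $\rho=(1+B^{-2})^{-1}$.
For all $n\ge0$, $v\in\cA^n$ and $r\in\cA$,
\begin{equation}\label{gibbs}
B^{-1}\frac{\nu(v)^q}{Z_{\nu,n}(q)}\le\nu_q(v)\le
B\,\frac{\nu(v)^q}{Z_{\nu,n}(q)}
\qquad\text{and}\qquad \nu_q(vr)\le\rho\,\nu_q(v).
\end{equation}
\end{lemma}

\begin{proof}
Let $u,v\in\cA^n$. By (\ref{reg}), with $u$ and $v$ exchanged if $q<0$,
we have $\nu(uw)^q\nu(v)^q\le B\nu(vw)^q\nu(u)^q$. Sum over
$w\in\cA^{m-n}$, divide by $Z_{\nu,m}(q)$ and pass to the limit. As
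cylinders are open and closed, this yields
$$
\nu_q(u)\,\nu(v)^q\le B\,\nu_q(v)\,\nu(u)^q .
$$
Summing over $u$ gives the lower bound in (\ref{gibbs}), and summing
over $v$ gives the upper bound. If $u$ and $v$ differ only in their
last letter, then $(\nu(u)/\nu(v))^q\le B$ by (\ref{reg}), so
$\nu_q(v)\ge B^{-2}\nu_q(u)$. Hence $(1+B^{-2})\nu_q(u)$ is at most the
$\nu_q$-mass of their common parent, which is the last claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{secmain}

\subsection{The function $\tau_\mu$ and the assumptions}
Let $\mu$ be quasi-Bernoulli independent. Proposition~\ref{prop1} below
shows, with no smoothness assumption, that $\tau_\mu$ is almost surely
equal to a deterministic function $\tau$. In the three theorems we
assume:

\smallskip\noindent
{\bf (H)} $\tau$ is of class $C^2$, and there are $\kappa\in(0,1]$ and
$\theta\in[0,1/4)$ such that $\ep_n\ge\kappa n^{-\theta}$ for all large
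$n$.

\smallskip\noindent
The smoothness holds for the random multinomial measures and random
Riesz products considered in \cite{BS}. We write
$$
\alpha_q=\tau'(q)\qquad\text{and}\qquad\alpha_q^*=q\tau'(q)-\tau(q),
$$
and we denote by $\mu_q$, $\mu_q^{(j)}$ the auxiliary measures of
$\mu$, $\mu^{(j)}$.

\subsection{Statements}

\begin{theorem}\label{th1}
Almost surely, $\mu_q\big(E^\mu_{\alpha_q}\cap
E^{\mu_q}_{\alpha_q^*}\big)=1$ for every $q\in\bR$.
\end{theorem}

\begin{theorem}[{\bf Growth speed}]\label{th2}
Let $K\subset\bR$ be compact. There is a constant $L$ such that, with
$$
S_j=\big\lceil(L\log j)^{1/(1-4\theta)}\big\rceil,
$$
almost surely, for all large $j$ and all $q\in K$,
\begin{equation}\label{mass}
\mu_q^{(j)}\Big(E^{\mu^{(j)}}_{\alpha_q,S_j}\cap
E^{\mu^{(j)}_q}_{\alpha^*_q,S_j}\Big)\ge1-\frac1j .
\end{equation}
In particular $GS\big(\mu_q^{(j)},\mu^{(j)},\alpha_q\big)\le S_j$ and
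$GS\big(\mu_q^{(j)},\mu_q^{(j)},\alpha_q^*\big)\le S_j$.
\end{theorem}

\begin{theorem}[{\bf Counting cylinders}]\label{th3}
With $K$ and $S_j$ as above, almost surely, for all large $j$, all
$q\in K$ and all $n\ge S_j$,
$$
b^{n(\alpha_q^*-(1+|q|)\ep_n)}\le\mathcal N_n\big(\mu^{(j)},\alpha_q\big)
\le b^{n(\alpha_q^*+(1+|q|)\ep_n)} .
$$
\end{theorem}

\begin{remark}\label{compare}
These statements contain Theorems 1, 2 and 3 of \cite{BS}. It is
assumed there that $\sum_nb^{Mn^{3/4}\log n-M'n\ep_n^2}<\infty$ for all
$M,M'>0$. The terms of this series tend to $0$, so $\ep_n\ge n^{-1/8}$
for large $n$, and {\bf (H)} holds with $\kappa=1$, $\theta=1/8$. Then
$S_j=\lceil(L\log j)^2\rceil$, which for every $\gamma>0$ is eventually
smaller than $\lfloor\exp\sqrt{\gamma\log j}\rfloor$.
\end{remark}

\begin{remark}
For a constant precision $\ep_n=\ep$, Theorem~\ref{th2} gives
$O(\log j)$, and this order cannot be improved. Take $b=2$ and
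$\mu^{(j)}(w)=\prod_kW_{w_k}(j+k)$, where the vectors $(W_0,W_1)(k)$
are independent and uniform on $\{(\frac12,\frac12),(\frac14,\frac34)\}$.
Then $\alpha_1<1$; take $\ep<1-\alpha_1$. The events that the
$\lfloor\log_2m\rfloor$ vectors following the index $j=m^2$ all equal
$(\frac12,\frac12)$ are independent and have probability at least
$1/m$, so infinitely many of them occur. For such $j$ and
$n=\lfloor\log_2m\rfloor\ge1$, the set $G_n^{\mu^{(j)}}(\alpha_1,\ep)$
is empty, and thus $GS(\mu_1^{(j)},\mu^{(j)},\alpha_1)>\frac12\log_2j$.
We do not claim optimality for $\theta>0$.
\end{remark}

The theorems follow from two propositions, one probabilistic and one
deterministic. Fix $Q\ge1$, let $B$ and $\rho$ be as in
Lemma~\ref{lemaux}, and set
$$
d=(Q+1)\log_bD,\qquad
\Delta_n(\nu)=\sup_{|q|\le Q+1}|\tau_{\nu,n}(q)-\tau(q)|.
$$

\begin{proposition}\label{prop1}
The limit $\tau(q)=\lim_n\bE\,\tau_{\mu,n}(q)$ exists for all
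$q\in\bR$, and $\tau_\mu=\tau$ almost surely. For all $n\ge1$ and $x>0$,
\begin{equation}\label{conc}
\bP\big(\Delta_n(\mu)>x\big)\le6n\exp\big(-nx^2/(24d)^2\big).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop2}
Let $\tau$ be of class $C^2$. There are constants $a\in(0,1/4]$ and
$A>0$ such that, for every regular measure $\nu$ and all $|q|\le Q$,
$n\ge1$, $\ep\in(0,1]$, the inequality $\Delta_n(\nu)\le a\ep^2$ implies
\begin{equation}\label{det}
\nu_q\big(G_n^\nu(\alpha_q,\ep)\cap G_n^{\nu_q}(\alpha_q^*,\ep)\big)
\ge1-Ae^{-an\ep^2}.
\end{equation}
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Propositions \ref{prop1} and \ref{prop2}}\label{secprop}

\subsection{Proof of Proposition \ref{prop1}}
For a bounded random variable $X$, let $\sigma(X)$ be the least
$\sigma\ge0$ such that $\bE e^{s(X-\bE X)}\le e^{\sigma^2s^2/2}$ for
all real $s$. We use four standard facts \cite[Chapter 1]{BK}.
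\begin{itemize}
\item $\sigma(X+Y)\le\sigma(X)+\sigma(Y)$, by H\"older's inequality.
\item $\sigma(X+Y)^2\le\sigma(X)^2+\sigma(Y)^2$ if $X$ and $Y$ are
independent.
\item $\sigma(X)\le d$ if $X$ stays in an interval of length $2d$, by
Hoeffding's lemma.
\item $\bP(|X-\bE X|>y)\le2e^{-y^2/(2\sigma^2)}$ if $\sigma(X)\le\sigma$
and $y>0$, by Markov's inequality.
\end{itemize}

Fix $|q|\le Q+1$ and let $X_n=X_n(q)=\log_bZ_{\mu,n}(q)$. For
$m,n\ge1$, put
$$
X'=\log_b\sum_{v\in\cA^m}\mu_m(v)^q,\qquad
X''=\log_bZ_{\mu^{(m)},n}(q).
$$
By {\bf (P3)} and {\bf (P4)}, $X''$ has the law of $X_n$ and is
independent of $X'$. By {\bf (P1)} and (\ref{muj}),
\begin{equation}\label{split}
|X_{m+n}-X'-X''|\le d\qquad\text{and}\qquad|X'-X_m|\le d.
\end{equation}

$\bullet$ \emph{The mean.} By (\ref{split}), both sequences
$2d\pm\bE X_n$ are subadditive. Fekete's lemma shows that $\tau(q)$
exists and that $|\bE X_n+n\tau(q)|\le2d$.

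\smallskip
$\bullet$ \emph{The fluctuations.} Write $\sigma_n=\sigma(X_n)$. Since
$|X_1-1|\le d$, we have $\sigma_1\le d$. By (\ref{split}),
$$
\sigma_{m+n}\le\sqrt{(\sigma_m+d)^2+\sigma_n^2}+d
\le\sqrt{\sigma_m^2+\sigma_n^2}+2d .
$$
Every integer in $[2,2^{k+1}]$ is a sum of two integers in $[1,2^k]$.
So $s_k=\max_{n\le2^k}\sigma_n$ satisfies $s_{k+1}\le\sqrt2\,s_k+2d$,
and $s_k\le(6\cdot2^{k/2}-5)d$ by induction. Choosing $n\le2^k<2n$
gives $\sigma_n^2\le72d^2n$, whence
\begin{equation}\label{tail}
\bP\big(|X_n-\bE X_n|>nx/2\big)\le2\exp\big(-nx^2/(24d)^2\big).
\end{equation}

$\bullet$ \emph{Uniformity in $q$.} The derivative $\tau_{\mu,n}'(q)$
is a weighted average of the numbers $-\frac1n\log_b\mu(w)$,
$w\in\cA^n$, which lie in $[0,\log_bD]$. So $\tau_{\mu,n}$ and $\tau$
are $(\log_bD)$-Lipschitz. With the $2n+1$ points $q_l=l(Q+1)/n$,
$|l|\le n$, we get
$$
n\Delta_n(\mu)\le2d+\max_l|X_n(q_l)+n\tau(q_l)|
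\le4d+\max_l|X_n(q_l)-\bE X_n(q_l)|.
$$
If $nx\ge8d$, (\ref{conc}) follows from (\ref{tail}). If $nx<8d$, the
right-hand side of (\ref{conc}) exceeds $1$. Finally, (\ref{conc}) with
$x=n^{-1/4}$ and the Borel--Cantelli lemma give $\Delta_n(\mu)\to0$
almost surely, for every integer $Q$. Thus $\tau_\mu=\tau$ almost
surely. \qed

\subsection{Proof of Proposition \ref{prop2}}
Let $M=1+\max_{[-Q-1,Q+1]}|\tau''|$ and $\xi=\ep/(4Q)$. We require
$a\le1/(128MQ^2)$, so that $\Delta_n(\nu)\le\xi^2/(8M)\le\ep/4$.

\smallskip
$\bullet$ \emph{The cylinder containing $t$.} Let $s=\pm\xi/M$. By
(\ref{gibbs}) and Taylor's formula,
$$
\int\big(b^{n\alpha_q}\nu(t|n)\big)^s\,d\nu_q(t)
\le B\,b^{ns\alpha_q}\frac{Z_{\nu,n}(q+s)}{Z_{\nu,n}(q)}
\le B\,b^{n(Ms^2/2+2\Delta_n(\nu))}\le B\,b^{3n\xi^2/(4M)}.
$$
On the set $U=\{t:|\log_b\nu(t|n)+n\alpha_q|>n\xi\}$, one of the two
integrands exceeds $b^{n\xi^2/M}$. Hence
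$\nu_q(U)\le2Bb^{-n\xi^2/(4M)}$.

\smallskip
$\bullet$ \emph{Its neighbors.} Let
$k=\lfloor n\xi/\log_bD\rfloor\le n$. Let $V$ be the set of $t$ for
which the remainder of $i(t|n)$ modulo $b^k$ is less than $N$ or at
least $b^k-N$. This leaves at most $2N$ possibilities for the last $k$
letters of $t|n$. Each has $\nu_q$-probability at most $\rho^k$, by the
last inequality in (\ref{gibbs}) applied $k$ times. Hence
$\nu_q(V)\le2N\rho^k$.

If $t\notin V$, every neighbor $w$ of $t|n$ begins with the word
$u=t|(n-k)$. By (\ref{reg}), both $\nu(w)$ and $\nu(t|n)$ lie in
$[D^{-k}\nu(u),\nu(u)]$, and $D^k\le b^{n\xi}$. So for
$t\notin U\cup V$, every neighbor $w$ of $t|n$ satisfies
\begin{equation}\label{near}
|\log_b\nu(w)+n\alpha_q|\le2n\xi=\frac{n\ep}{2Q}.
\end{equation}

$\bullet$ \emph{The masses for $\nu_q$.} Taking logarithms in
(\ref{gibbs}) gives, for all $w\in\cA^n$,
\begin{equation}\label{transfer}
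|\log_b\nu_q(w)+n\alpha_q^*|\le|q|\,|\log_b\nu(w)+n\alpha_q|
+n\Delta_n(\nu)+\log_bB .
\end{equation}
Suppose that $n\ep\ge4\log_bB$. Under (\ref{near}), the right-hand side
of (\ref{transfer}) is at most $n\ep$. So the set in (\ref{det})
contains the complement of $U\cup V$. Since $\ep^2\le\ep$,
$$
\nu_q(U\cup V)\le2Bb^{-n\xi^2/(4M)}+2N\rho^k\le Ae^{-an\ep^2}
$$
for $a$ small enough and $A$ large enough, depending only on $b$, $D$,
$Q$, $M$ and $N$. If $n\ep<4\log_bB$, then $n\ep^2$ is bounded, and
(\ref{det}) is trivial after enlarging $A$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}}\label{secth}

Fix $Q\ge1$ and put $e_n=\kappa n^{-\theta}$. Call $n$ \emph{good for
$\nu$} if $\Delta_n(\nu)\le ae_n^2$. We apply Proposition~\ref{prop1}
with $x=ae_n^2$, together with {\bf (P3)}, and Proposition~\ref{prop2}
with $\ep=e_n$. Since $ne_n^2\ge ne_n^4=\kappa^4n^{1-4\theta}$, there
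are constants $A_1,a_1>0$ such that the sequence
$p_n=A_1n\exp(-a_1n^{1-4\theta})$ has the following two properties.
\begin{itemize}
\item[(i)] For all $j\ge0$ and $n\ge1$, the probability that $n$ is not
good for $\mu^{(j)}$ is at most $p_n$.
\item[(ii)] If $\nu$ is regular, $n$ is good for $\nu$ and
$\ep_n\ge e_n$, then for all $|q|\le Q$,
$$
\nu_q\big(G_n^\nu(\alpha_q,\ep_n)\cap
G_n^{\nu_q}(\alpha_q^*,\ep_n)\big)\ge1-p_n .
$$
\end{itemize}
Recall that all the copies are almost surely regular
(Lemma~\ref{lemreg}), and that $\ep_n\ge e_n$ for large $n$.

\subsection{Proof of Theorem \ref{th1}}
Since $\sum p_n<\infty$, (i) and the Borel--Cantelli lemma show that
almost surely every large $n$ is good for $\mu$. On this event, (ii)
and the Borel--Cantelli lemma for $\mu_q$ give the claim for all
$|q|\le Q$. Let $Q$ run through the positive integers. \qed

\subsection{Proof of Theorem \ref{th2}}
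Take $Q$ with $K\subset[-Q,Q]$, and let $L=4/a_1$. Then
$$
\sum_{n\ge S_j}p_n\le\exp\Big(-\frac{a_1}2S_j^{1-4\theta}\Big)
\sum_{n\ge1}A_1n\exp\Big(-\frac{a_1}2n^{1-4\theta}\Big)=O(j^{-2}).
$$
By (i) and the Borel--Cantelli lemma, almost surely, for all large $j$,
every $n\ge S_j$ is good for $\mu^{(j)}$. For such $j$ and all
$q\in K$, summing the bounds (ii) over $n\ge S_j$ shows that the
complement of the set in (\ref{mass}) has $\mu_q^{(j)}$-mass at most
$\sum_{n\ge S_j}p_n$. This is less than $1/j$ for large $j$. \qed

\subsection{Proof of Theorem \ref{th3}}
Let $j\ge2$ be large as in the previous proof, $\nu=\mu^{(j)}$,
$q\in K$ and $n\ge S_j$. The cylinders counted by
$\mathcal N_n(\nu,\alpha_q)$ cover $E^\nu_{\alpha_q,S_j}$, so their
total $\nu_q$-mass lies in $[1/2,1]$. The mass of each of them is given
by (\ref{transfer}), where $\Delta_n(\nu)\le ae_n^2\le\ep_n/4$.
Therefore
$$
|\log_b\mathcal N_n(\nu,\alpha_q)-n\alpha_q^*|
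\le\big(|q|+\tfrac14\big)n\ep_n+\log_b(2B).
$$
Since $n\ep_n\to\infty$ and $S_j\to\infty$, this is at most
$(1+|q|)n\ep_n$ for large $j$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
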